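\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\cP}{\mathcal{P}}
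\newcommand{\bKH}{\hat{\bK}}
\newcommand{\neutral}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\bchi}{{\boldsymbol{\chi}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqd}{\overset{d}{=}}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Exp}{Exp}

\begin{document}

\title[LePage series for arbitrary strictly stable laws]{Polar
  representation of $s$-finite homogeneous measures and LePage series
  for arbitrary strictly stable laws on convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  It is shown that a measure on an arbitrary measurable space with a
  scaling has a polar representation if and only if it is nonzero,
  homogeneous and $s$-finite. This is applied to convex cones with a
  separating family of characters. Evans and Molchanov derived a
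  LePage representation for a strictly stable random element whose
  L\'evy measure is carried by the cone, assuming a measurable
  transversal and countably many characters with certain continuity
  and positivity properties. These additional assumptions are shown to
  be unnecessary. For a countable family of characters, the assumption
  on the L\'evy measure is then removed as well: the cone embeds in an
  explicit Polish cone, in which every strictly stable random element
  is the sum of an idempotent term, a Gaussian term, and an almost
  surely convergent centred LePage series. The enlargement cannot be
  avoided in general, but the summands stay in the original cone if it
  is a standard Borel group.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Stability of a random element can be defined as soon as the points of
the carrier space can be added and multiplied by positive numbers,
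that is, in any \emph{convex cone}. The main source of strictly
$\alpha$-stable random elements is the \emph{LePage series}
\begin{equation}
  \label{eq:lepage}
  \sum_{i\in\bN}\Gamma_i^{-1/\alpha}\eps_i,
\end{equation}
where $\Gamma_1<\Gamma_2<\cdots$ are the arrival times of a unit rate
Poisson process and the $\eps_i$ are i.i.d.\ and independent of these
times. Such series go back to \cite{LWZ} for ordinary sums and to
\cite{deHaan} for maxima. We are concerned with the question of
whether every strictly stable random element has this form, apart from
Gaussian and idempotent terms like those in the L\'evy--Khinchin
formula on a group \cite[Ch.~IV]{Par}.

The usual route to \eqref{eq:lepage} is to find a L\'evy measure on
the cone, to prove that it is homogeneous, and to split it into an
angular and a radial part. The last step, the \emph{polar
  representation}, was carried out on abstract measurable spaces by
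Evans and Molchanov \cite[Th.~2.15]{EM}. They treat $\sigma$-finite
measures, and assume a measurable transversal and a countable family
of integrable functions that are one-sidedly continuous along orbits.
Hashorva \cite[Th.~2.2]{Has} has recently given necessary and
sufficient conditions for a $\sigma$-finite homogeneous measure to
have a polar representation, also for scalings with several
parameters. On standard $\sigma$-finite measure spaces it is known in
ergodic theory that a flow which dilates the measure is dissipative,
and this yields polar coordinates modulo null sets, see
\cite[Prop.~5.1]{ALV} and \cite{Roy}.

Less is known about the first two steps. Davydov, Molchanov and Zuyev
\cite{DMZ} work in Polish cones. Under conditions on the characters
they obtain a Poisson series in the second dual semigroup, and they
single out as the key difficulty whether the L\'evy measure is carried
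by the cone itself. In \cite[Th.~3.11]{EM} this is a hypothesis. That
theorem also requires a measurable transversal and a countable
separating family of characters $\chi$ such that $t\mapsto\Re\chi(tx)$
is one-sidedly continuous and
\begin{equation}
  \label{eq:liminf}
  \liminf_{t\downarrow0}\Re\chi(tx)>0\quad\text{for all }x.
\end{equation}
For real-valued processes under pointwise addition, Rosi\'nski
\cite{Ros} proved that the L\'evy measure is carried by the same Borel
function space as the process.

Section~\ref{sec:polar} shows that a measure has a polar
representation exactly when it is nonzero, homogeneous and $s$-finite
(Theorem~\ref{thr:polar}). In particular, the conditions of \cite{Has}
always hold for a scaling with one parameter.

In Section~\ref{sec:levy} we keep the hypothesis that the L\'evy
measure is carried by the cone and remove the other assumptions of
\cite[Th.~3.11]{EM}, including countability (Theorem~\ref{thr:levy}).
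The tool is a description of the L\'evy measure that does not refer to
characters.

Section~\ref{sec:general} contains the main result,
Theorem~\ref{thr:main}, which assumes nothing about the L\'evy
measure. A cone $\bK$ with a countable separating family of characters
is embedded in a Polish cone $\bL$, and every strictly $\alpha$-stable
random element $\xi$ of $\bK$ is shown to satisfy
\begin{displaymath}
  \xi\eqd\omega+\zeta+\lim_{r\to\infty}
  \Bigl(c_r+\sum_{\Gamma_i\le r}\Gamma_i^{-1/\alpha}\eps_i\Bigr)
\end{displaymath}
in $\bL$, where $\omega$ has an idempotent law, $\zeta$ is Gaussian,
and the $c_r$ are deterministic. We then determine when the intensity
of the summands is carried by $\bK$, and show that this always happens
in standard Borel groups. The existence of separating characters
remains a standing assumption, as it is in \cite{EM}, and convergence
in $\bL$ is convergence through characters.

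The examples in Section~\ref{sec:examples} show that the enlargement
and each of the terms above are needed, and that an uncountable family
of characters may rule out a LePage series.

\section{Polar representation of scale-homogeneous measures}
\label{sec:polar}

Throughout the paper $\alpha>0$ and $\bR_{++}:=(0,\infty)$.

\begin{definition}
  A \emph{scaling} on a measurable space $\bX$ is a jointly measurable
  action $(x,t)\mapsto tx$ of the multiplicative group $\bR_{++}$. A
  measure $\nu$ on $\bX$ is \emph{$\alpha$-homogeneous} if
  $\nu(tB)=t^{-\alpha}\nu(B)$ for all $t>0$ and measurable $B$, or
  equivalently if
  \begin{equation}
    \label{eq:homogeneous}
    \int g(tx)\,\nu(dx)=t^\alpha\int g\,d\nu
  \end{equation}
  for all $t>0$ and measurable $g\ge0$. A measure is \emph{$s$-finite}
  if it is a countable sum of finite measures.
\end{definition}

Tonelli's theorem is valid for $s$-finite measures.

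\begin{notation}
  Let $\theta_\alpha(dt):=\alpha t^{-(\alpha+1)}\,dt$ on $\bR_{++}$.
  For an $s$-finite measure $\sigma$ on $\bX$, put
  \begin{displaymath}
    \cP\sigma(B):=\int_\bX\int_0^\infty
    \one_B(tx)\,\theta_\alpha(dt)\,\sigma(dx).
  \end{displaymath}
  An identity $\nu=\cP\pi$ with a probability measure $\pi$ is called
  a \emph{polar representation} of $\nu$.
\end{notation}

The map $v\mapsto v^{-1/\alpha}$ sends Lebesgue measure to
$\theta_\alpha$. Hence $\{\Gamma_i^{-1/\alpha}\eps_i\}_{i\in\bN}$ is a
Poisson process with intensity $\cP\pi$ if the $\eps_i$ have law
$\pi$.

\begin{lemma}
  \label{lemma:density}
  Let $\nu$ be $s$-finite and $\alpha$-homogeneous, and let
  $k:\bX\to[0,\infty)$ be measurable. Then $\cP(k\nu)=\bar k\nu$,
  where $\bar k(x):=\alpha\int_0^\infty k(sx)s^{-1}\,ds$.
\end{lemma}
\begin{proof}
  By Tonelli's theorem and \eqref{eq:homogeneous} with
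  $g(y)=\one_B(y)k(t^{-1}y)$,
  \begin{displaymath}
    \cP(k\nu)(B)=\int_0^\infty t^\alpha\int_B k(t^{-1}y)\,\nu(dy)\,
    \theta_\alpha(dt)=\int_B\bar k\,d\nu.\qedhere
  \end{displaymath}
\end{proof}

\begin{theorem}
  \label{thr:polar}
  A measure on a measurable space with a scaling has a polar
  representation if and only if it is nonzero, $s$-finite and
  $\alpha$-homogeneous.
\end{theorem}
\begin{proof}
  \textsl{Necessity.} The measure $\cP\pi$ is an image of the nonzero
  $\sigma$-finite measure $\pi\otimes\theta_\alpha$, and it inherits
  homogeneity from $\theta_\alpha$.

  \textsl{Sufficiency.} We first write the given measure $\nu$ as
  $\cP\sigma$ with $\sigma$ $s$-finite. Suppose that $\nu$ is
  $\sigma$-finite, choose an integrable $f:\bX\to(0,1]$, and put
  $U(x):=\int_0^1f(sx)s^{-1}\,ds$. By \eqref{eq:homogeneous},
  $\int U\,d\nu=\alpha^{-1}\int f\,d\nu<\infty$. Since
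  \begin{displaymath}
    U(tx)=\int_0^t f(sx)s^{-1}\,ds
  \end{displaymath}
  and $f\le1$, the set $\{U<\infty\}$ is invariant under the scaling,
  and its complement is $\nu$-null. On this set the function
  $k_0:=fe^{-U}$ satisfies
  \begin{displaymath}
    \bar k_0(x)=\alpha\Bigl(1-\exp\Bigl\{-\int_0^\infty
    f(sx)s^{-1}\,ds\Bigr\}\Bigr)\in(0,\alpha].
  \end{displaymath}
  Let $k:=k_0/\bar k_0$ on $\{U<\infty\}$ and $k:=0$ elsewhere. As
  $\bar k_0$ is constant on orbits, $\bar k=1$ almost everywhere, and
  $\nu=\cP(k\nu)$ by Lemma~\ref{lemma:density}.

  A general $s$-finite $\nu$ has a density with values in $(0,\infty]$
  with respect to some finite measure. Let $A$ be the set where this
  density is finite. Then $\nu$ is $\sigma$-finite on $A$ and takes
  only the values $0$ and $\infty$ on subsets of $A^c$. By homogeneity
  $\nu$ is $\sigma$-finite on $tA$, so $\nu(tA\setminus A)=0$ for all
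  $t$. The set $A\setminus tA=t(t^{-1}A\setminus A)$ is then null as
  well. Therefore the restrictions $\nu_1$ and $\nu_2$ of $\nu$ to $A$
  and $A^c$ are homogeneous. The first has been dealt with. For the
  second, Lemma~\ref{lemma:density} with $k=1$ gives
  $\cP\nu_2=\infty\cdot\nu_2=\nu_2$.

  Thus $\nu=\sum_n\cP\sigma_n$ for finitely or countably many nonzero
  finite measures $\sigma_n$. We conclude by rescaling, as in
  \cite[Prop.~2.8]{EM}. Choose $a_n>0$ with
  $\sum_na_n^{-\alpha}\sigma_n(\bX)=1$ and let
  $\pi(B):=\sum_na_n^{-\alpha}\sigma_n(a_n^{-1}B)$. Since each
  $\cP\sigma_n$ is homogeneous,
  $\cP\pi(B)=\sum_na_n^{-\alpha}\cP\sigma_n(a_n^{-1}B)=\nu(B)$.
\end{proof}

For $\sigma$-finite measures a polar representation yields a
transversal, see \cite[Th.~2.2]{Has}. Thus the transversal assumed in
\cite{EM} always exists outside a null set.

\begin{corollary}
  \label{cor:transversal}
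  Let $\nu\ne0$ be $\sigma$-finite and $\alpha$-homogeneous. There are
  an invariant measurable set $\bX_0$ with $\nu(\bX\setminus\bX_0)=0$
  and a measurable $\bS\subseteq\bX_0$ such that $(x,t)\mapsto tx$ is
  a bimeasurable bijection from $\bS\times\bR_{++}$ to $\bX_0$, and
  $\nu=\cP\pi'$ for a probability measure $\pi'$ on $\bS$.
\end{corollary}
\begin{proof}
  Let $\nu=\cP\pi$, choose $f>0$ with $\int f\,d\nu=1$, and define
  $\tau>0$ by $\tau(x)^\alpha:=\int f(tx)\,\theta_\alpha(dt)$. Then
  $\tau(sx)=s\tau(x)$ and $\int\tau^\alpha\,d\pi=1$. The invariant set
  $\bX_0:=\{\tau<\infty\}$ carries $\pi$ and hence $\nu$. Take
  $\bS:=\{\tau=1\}$, so that the inverse map is
  $x\mapsto(\tau(x)^{-1}x,\tau(x))$, and let $\pi'$ be the image of
  $\tau^\alpha\pi$ under $x\mapsto\tau(x)^{-1}x$.
\end{proof}

\begin{remark}
  Homogeneity alone is not enough: the measure
  $\nu(B)=\sum_{x\in B}x^{-\alpha}$ on $\bR_{++}$ is homogeneous and
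  semifinite, but has atoms and so has no polar representation. On the
  other hand, $\cP\pi$ is not $\sigma$-finite if $\pi$ is a law on
  $\bR_{++}$ with infinite moment of order $\alpha$. For scalings with
  two or more parameters the analogue of Theorem~\ref{thr:polar} is
  false, see \cite[Ex.~1.1]{Has}.
\end{remark}

\section{Strictly stable random elements with a L\'evy measure}
\label{sec:levy}

We use the setting of \cite[Sec.~3]{EM}.

\begin{definition}
  A \emph{convex cone} $\bK$ is a commutative measurable semigroup
  with a neutral element $\neutral$ and a scaling that acts by
  semigroup automorphisms. It carries an \emph{involution}
  $x\mapsto x^*$, which is a measurable automorphism that commutes
  with the scaling and is its own inverse. A \emph{character} is a
  measurable map $\chi$ from $\bK$ to the closed unit disk
  $\bD\subset\bC$ with $\chi(\neutral)=1$, $\chi(x+y)=\chi(x)\chi(y)$
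  and $\chi(x^*)=\overline{\chi(x)}$.
\end{definition}

We fix a family $\bKH$ of characters that contains the constant $1$,
is closed under products and complex conjugation, separates points,
and generates the $\sigma$-algebra of $\bK$. It need not be closed
under the scaling. The function $\chi\mapsto\bE\chi(\xi)$ on $\bKH$ is
the \emph{Laplace transform} of a random element $\xi$.

\begin{definition}
  Let $\mu_t$ be the law of $t^{1/\alpha}\xi$ for $t>0$, and let
  $\mu_0:=\delta_\neutral$. The random element $\xi$ is \emph{strictly
    $\alpha$-stable} if $\mu_s*\mu_t=\mu_{s+t}$ for all $s,t>0$. It is
  \emph{symmetric} if $\xi^*\eqd\xi$.
\end{definition}

From now on $\xi$ is strictly $\alpha$-stable. By Fubini's theorem,
the next lemma applies to $F(t)=\bE\chi(t^{1/\alpha}\xi)$ for every
character $\chi$, whether or not it belongs to $\bKH$.

\begin{lemma}
  \label{lemma:cauchy}
  A measurable $F:\bR_{++}\to\bD$ with $F(s+t)=F(s)F(t)$ either
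  vanishes identically or equals $e^{-t\phi}$ for a unique
  $\phi\in\bC$, and then $\Re\phi\ge0$.
\end{lemma}
\begin{proof}
  If $F(t_0)=0$, then $F(t_0/n)=0$ for all $n$, and so $F=0$.
  Otherwise $F$ extends to a measurable homomorphism from $\bR$ to
  $\bC\setminus\{0\}$, and every such homomorphism is an exponential.
\end{proof}

\begin{definition}
  \label{def:jump}
  Let $\bM$ be a commutative Polish semigroup with continuous addition
  and neutral element $\neutral$. Write $C_\neutral(\bM)$ for the
  bounded continuous functions that vanish near $\neutral$. Let
  $(\kappa_t)_{t\ge0}$ be a weakly continuous convolution semigroup of
  probability measures on $\bM$ with $\kappa_0=\delta_\neutral$. A
  measure $\Lambda$ with $\Lambda(\{\neutral\})=0$ is its \emph{jump
    measure} if it is finite outside each neighbourhood of $\neutral$
  and
  \begin{displaymath}
    \lim_{t\downarrow0}t^{-1}\int g\,d\kappa_t=\int g\,d\Lambda,
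    \qquad g\in C_\neutral(\bM).
  \end{displaymath}
\end{definition}

Approximation from below shows that, for every continuous $g\ge0$,
\begin{equation}
  \label{eq:fatou}
  \int g\,d\Lambda\le\liminf_{t\downarrow0}t^{-1}\int g\,d\kappa_t.
\end{equation}

Suppose that the Laplace transform of $\xi$ has no zeros. A tuple
$\bchi=(\chi_1,\dots,\chi_n)\in\bKH^n$ is a homomorphism from $\bK$ to
the multiplicative semigroup $\bD^n$. By Lemma~\ref{lemma:cauchy} and
the Stone--Weierstrass theorem, the images $\bchi_\#\mu_t$ form a
weakly continuous convolution semigroup. Moreover,
\begin{equation}
  \label{eq:L}
  L_\bchi(g):=\lim_{t\downarrow0}t^{-1}\int g\circ\bchi\,d\mu_t,
  \qquad g\in C_\neutral(\bD^n),
\end{equation}
exists and is finite. Indeed, each moment of the measure with density
$t^{-1}\sum_j(1-\Re z_j)$ with respect to $\bchi_\#\mu_t$ has the form
\begin{equation}
  \label{eq:combination}
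  t^{-1}\sum_{l=1}^m a_le^{-t\phi_l}\quad\text{with}\quad
  \sum_{l=1}^m a_l=0.
\end{equation}
Such an expression converges as $t\downarrow0$, so these measures
converge weakly.

\begin{definition}
  \label{def:levy}
  The random element $\xi$ \emph{admits a L\'evy measure} $\nu$ if its
  Laplace transform has no zeros, $\nu$ is a measure on $\bK$ carried
  by a measurable set that does not contain $\neutral$, and
  $\int g\circ\bchi\,d\nu=L_\bchi(g)$ for all $\bchi$ and $g$ as in
  \eqref{eq:L}.
\end{definition}

\begin{remark}
  \label{rem:cover}
  This is the notion used in \cite{EM}, expressed without the second
  dual semigroup: the L\'evy measure of a finite Laplace exponent is
  the vague limit of $t^{-1}\mu_t$ away from the neutral element, see
  \cite[Sec.~4.3]{BCR}. In \cite{EM} the finiteness of the exponent is
  derived from \eqref{eq:liminf}.

  A measurable set is determined by countably many characters. If it
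  does not contain $\neutral$, it is therefore covered by countably
  many sets $\{|1-\chi|>d\}$ with $\chi\in\bKH$ and $d>0$. These sets
  have finite $\nu$-measure, so $\nu$ is $\sigma$-finite.
\end{remark}

Definition~\ref{def:levy} depends on the family $\bKH$, which the
scaling need not preserve, so the homogeneity of $\nu$ is not
immediate. It will follow from a description of the jump measure in
terms of convolution alone. For a finite signed measure $\lambda$, put
$\Exp(\lambda):=\sum_{k\ge0}\lambda^{*k}/k!$, where
$\lambda^{*0}:=\delta_\neutral$. The map $\Exp$ is continuous in total
variation and turns sums into convolutions.

\begin{lemma}
  \label{lemma:factor}
  Let $(\kappa_t)$ have jump measure $\Lambda$ on $\bM$. A finite
  measure $\lambda$ satisfies $\lambda\le\Lambda$ on
  $\bM\setminus\{\neutral\}$ if and only if
  $\kappa_t*\Exp(-t\lambda)\ge0$ for all $t>0$.
\end{lemma}
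\begin{proof}
  An atom of $\lambda$ at $\neutral$ only multiplies $\Exp(-t\lambda)$
  by a positive constant, so we assume that there is none.

  \textsl{Necessity.} First let $\lambda=g\Lambda$, where
  $g\in C_\neutral(\bM)$ and $0\le g\le1$. The measures
  $\lambda_n:=ng\kappa_{t/n}$ converge weakly to $t\lambda$, and
  \begin{displaymath}
    0\le\bigl((1-g)\kappa_{t/n}\bigr)^{*n}
    =\sum_{k=0}^n(-1)^k\binom nk n^{-k}\,
    \lambda_n^{*k}*\kappa_{t(1-k/n)}.
  \end{displaymath}
  The $k$th term has total variation at most $\lambda_n(\bM)^k/k!$ and
  converges weakly to $(-t\lambda)^{*k}*\kappa_t/k!$. Hence
  $\kappa_t*\Exp(-t\lambda)\ge0$. An arbitrary finite
  $\lambda\le\Lambda$ has a density with values in $[0,1]$, which is a
  limit in $L^1(\Lambda)$ of functions $g$ as above. The conclusion
  follows from the continuity of $\Exp$.

  \textsl{Sufficiency.} For nonnegative $g\in C_\neutral(\bM)$,
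  \begin{displaymath}
    0\le t^{-1}\int g\,d\bigl(\kappa_t*\Exp(-t\lambda)\bigr)
    =t^{-1}\int g\,d\kappa_t-\int g\,d(\kappa_t*\lambda)+O(t).
  \end{displaymath}
  Letting $t\downarrow0$ gives $\int g\,d\lambda\le\int g\,d\Lambda$.
\end{proof}

\begin{theorem}
  \label{thr:levy}
  Let $\xi$ be strictly $\alpha$-stable and admit a L\'evy measure
  $\nu\ne0$. Then $\nu$ is $\alpha$-homogeneous and is the intensity
  of the Poisson process $\{\Gamma_i^{-1/\alpha}\eps_i\}_{i\in\bN}$,
  where the $\eps_i$ are i.i.d.\ random elements of $\bK$ with
  \begin{equation}
    \label{eq:integrable}
    \int_0^\infty\bE[1-\Re\chi(t\eps_1)]\,t^{-(\alpha+1)}\,dt<\infty,
    \qquad\chi\in\bKH.
  \end{equation}
  If $\xi$ is symmetric, then the $\eps_i$ can be chosen symmetric.
\end{theorem}
\begin{proof}
  We claim that, for a finite measure $\lambda$ on $\bK$,
  \begin{equation}
    \label{eq:subordinate}
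    \mu_t*\Exp(-t\lambda)\ge0\quad\text{for all }t>0
  \end{equation}
  if and only if $\lambda(B)\le\nu(B)$ for all measurable
  $B\not\ni\neutral$. The preimages of Borel sets under the maps
  $\bchi$ form a generating algebra, so a finite signed measure on
  $\bK$ is nonnegative exactly when all its images under these maps
  are. By Lemma~\ref{lemma:factor} applied in $\bD^n$,
  \eqref{eq:subordinate} is thus equivalent to
  $\bchi_\#\lambda\le\bchi_\#\nu$ outside $(1,\dots,1)$ for all
  $\bchi$. By the monotone class theorem, these inequalities give
  $\lambda\le\nu$ on each set $\{|1-\chi|>d\}$, and hence on each
  $B\not\ni\neutral$ by Remark~\ref{rem:cover}. The converse
  implication is clear, and the claim is proved.

  The image of $\mu_t*\Exp(-t\lambda)$ under $x\mapsto ax$ is
  $\mu_{a^\alpha t}*\Exp(-a^\alpha t\lambda_a)$, where
  $\lambda_a(B):=a^{-\alpha}\lambda(a^{-1}B)$. So if $\lambda$
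  satisfies \eqref{eq:subordinate}, then $\lambda_a$ does too. Letting
  finite measures $\lambda$ increase to $\nu$, we obtain
  \begin{displaymath}
    a^{-\alpha}\nu(a^{-1}B)\le\nu(B),\qquad a>0,\ B\not\ni\neutral.
  \end{displaymath}
  Replacing $(a,B)$ by $(a^{-1},a^{-1}B)$ gives the reverse
  inequality. Both sides are measures carried by measurable sets that
  omit $\neutral$, so equality holds for all $B$. Thus $\nu$ is
  homogeneous, and $\nu=\cP\pi$ by Theorem~\ref{thr:polar}.

  Since $1-\Re\bE\chi(t^{1/\alpha}\xi)=O(t)$, \eqref{eq:fatou} gives
  $\int(1-\Re\chi)\,d\nu<\infty$, which is \eqref{eq:integrable}. If
  $\xi$ is symmetric, the involution preserves \eqref{eq:subordinate}
  and therefore preserves $\nu$. Then $\pi$ can be averaged with its
  image under the involution.
\end{proof}

\section{Arbitrary strictly stable random elements}
\label{sec:general}

In this section $\bKH$ is countable. This can be arranged by passing
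to a subfamily whenever the $\sigma$-algebra of $\bK$ is countably
generated. In particular, it can be arranged if $\bK$ is a \emph{Borel
  space}, that is, isomorphic to a Borel subset of a Polish space.
Nothing is assumed about $\xi$ except strict stability.

Let $\bK^\sharp$ be the compact metrisable semigroup of multiplicative
maps $\rho:\bKH\to\bD$ with $\rho(1)=1$ and
$\rho(\bar\chi)=\overline{\rho(\chi)}$. This second dual contains
$\bK$, but the scaling need not extend to it. We therefore identify a
point of $\bK$ with its whole orbit, a device familiar from
topological models of measurable group actions \cite{Var}.

\begin{definition}
  Equip $T:=\bKH\times\bR_{++}$ with the product of counting measure
  and Lebesgue measure. Write the value of a function $f$ at
  $u=(\chi,s)\in T$ as $f_u$ or $f_\chi(s)$. Let $\bL$ be the set of
  equivalence classes of measurable $f:T\to\bD$ such that
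  $\chi\mapsto f_\chi(s)$ belongs to $\bK^\sharp$ for almost all $s$.
  The semigroup operation on $\bL$ is the pointwise product, still
  denoted by $+$ when applied to elements of $\bL$. The neutral element
  $\neutral$ is the constant $1$, the involution is complex
  conjugation, and $(af)_\chi(s):=f_\chi(as)$.
\end{definition}

Let $m$ be the measure on $T$ with density $b_\chi e^{-s}$, where the
$b_\chi$ are positive and summable. Then $\bL$ is a closed bounded
subset of $L^2(m)$, whose norm we denote by $\|\cdot\|$. The induced
topology is that of local convergence in measure and does not depend
on the $b_\chi$. It makes $\bL$ a Polish convex cone in which all
operations are jointly continuous. For the scaling this follows from
the continuity of dilations in $L^2$.

We fix a jointly measurable version of $(f,u)\mapsto f_u$. A
\emph{test function} is a bounded measurable function on $T$ supported
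by a set $\{\chi\}\times I$ with $I$ compact. The functions
\begin{equation}
  \label{eq:monomial}
  P(f)=\prod_{j=1}^k\int_Tf_u\,w_j(u)\,du,\qquad k\ge0,
\end{equation}
with test functions $w_j$ span an algebra of bounded continuous
functions that is closed under conjugation and separates points. Their
integrals therefore determine a finite measure on $\bL$.

\begin{lemma}
  \label{lemma:embedding}
  The map $\iota:\bK\to\bL$ given by $\iota(x)_\chi(s):=\chi(sx)$ is
  injective, commutes with the cone operations, and generates the
  $\sigma$-algebra of $\bK$. If $\bK$ is a Borel space, then
  $\iota(\bK)$ is a Borel set.
\end{lemma}
\begin{proof}
  The map is measurable by Fubini's theorem and clearly commutes with
  the operations. Put $j(x):=(\chi(x))_{\chi\in\bKH}\in\bK^\sharp$ and
  fix $\chi\in\bKH$. Since $j$ generates the $\sigma$-algebra of
  $\bK$, we have $\chi(s^{-1}y)=\Phi(s,j(y))$ for a bounded Borel
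  function $\Phi$. Hence $\chi(x)=\int_1^2\Phi(s,j(sx))\,ds$ is a
  Borel function of $\iota(x)$, which proves the first assertion. The
  second holds because an injective measurable map between Borel
  spaces has a Borel image \cite[Cor.~15.2]{Kec}.
\end{proof}

We identify $\bK$ with $\iota(\bK)$.

\begin{remark}
  \label{rem:null}
  Call $\chi\in\bKH$ \emph{null} if $\chi(\xi)=0$ a.s. By
  Lemma~\ref{lemma:cauchy} applied to $|\chi|^2$, a null character
  satisfies $\chi(s\xi)=0$ a.s.\ for each $s$, while for any other
  character $|\chi(s\xi)|\to1$ in probability as $s\downarrow0$. So the
  non-null characters form a subsemigroup of $\bKH$, closed under
  conjugation, whose complement is an ideal. Extension by zero is
  therefore a continuous additive map from the cone built on this
  subsemigroup into $\bL$. It commutes with the scaling and the
  involution, and it recovers $\xi$ almost surely.

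  Up to the end of the proof of Theorem~\ref{thr:main} we do not use
  that $\bKH$ separates points or generates the $\sigma$-algebra. In
  the next three results and in that proof we may and do assume that
  there are no null characters.
\end{remark}

No continuity of characters along orbits has been assumed. The next
lemma shows that stability supplies it in mean square.

\begin{lemma}
  \label{lemma:continuity}
  For each $\chi\in\bKH$,
  \begin{displaymath}
    \delta_\chi(a):=\sup_{s>0}s^{-\alpha}\,
    \bE|\chi(as\xi)-\chi(s\xi)|^2\to0\quad\text{as }a\to1.
  \end{displaymath}
\end{lemma}
\begin{proof}
  Lemma~\ref{lemma:cauchy} applies to
  $F_a(t):=\bE[\chi(at^{1/\alpha}\xi)\overline{\chi(t^{1/\alpha}\xi)}]$.
  Since $\chi$ is not null, $F_1(t)=e^{-t\psi(1)}$ with $\psi(1)\ge0$.
  Apply the continuity of dilations in $L^1$ to each path
  $t\mapsto\chi(t^{1/\alpha}\xi)$. Dominated convergence then gives
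  $\int_1^3|F_a-F_1|\,dt\to0$ as $a\to1$. For $a$ near $1$ it follows
  that $F_a\ne0$, so $F_a(t)=e^{-t\psi(a)}$. The identity
  \begin{displaymath}
    F_a(v)\int_1^2F_a(t)\,dt=\int_{1+v}^{2+v}F_a(t)\,dt
  \end{displaymath}
  shows that $F_a\to F_1$ uniformly on $(0,1]$, and hence
  $\psi(a)\to\psi(1)$. The function $e^{-z}$ is $1$-Lipschitz on
  $\{\Re z\ge0\}$. With $t=s^\alpha$ we therefore have
  \begin{align*}
    \bE|\chi(as\xi)-\chi(s\xi)|^2
    &=e^{-ta^\alpha\psi(1)}+e^{-t\psi(1)}-2\Re e^{-t\psi(a)}\\
    &\le t\bigl(|a^\alpha-1|\psi(1)+2|\psi(a)-\psi(1)|\bigr).\qedhere
  \end{align*}
\end{proof}

We now split off the idempotent part of $\xi$. A law is
\emph{idempotent} if it equals its convolution square.

\begin{lemma}
  \label{lemma:splitting}
  For each $\chi\in\bKH$ the limit
  $\omega_\chi:=\lim_{s\downarrow0}\chi(s\xi)$ exists in mean square,
  and $|\omega_\chi|=1$ a.s. Regard $\omega$ as a random element of
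  $\bL$ that does not depend on $s$, and put
  $X_\chi(s):=\chi(s\xi)\overline{\omega_\chi}$. Then the following
  hold.
  \begin{itemize}
  \item[(i)] We have $\xi=\omega+X$, where $\omega$ and $X$ are
    independent, $\omega$ has an idempotent law, and $X$ is strictly
    $\alpha$-stable. If $\xi$ is symmetric, so is $X$.
  \item[(ii)] Put $X^t_\chi(s):=X_\chi(t^{1/\alpha}s)$. For each
    $\uu=(u_1,\dots,u_k)\in T^k$ there is $\phi(\uu)\in\bC$ with
    $\bE\prod_jX^t_{u_j}=e^{-t\phi(\uu)}$ for all $t>0$.
  \item[(iii)] We have $\omega=\neutral$ a.s.\ if and only if the
    Laplace transform of $\xi$ has no zeros.
  \end{itemize}
\end{lemma}
\begin{proof}
  Choose $q\in(0,1)$ with $\delta_\chi\le1$ on $[q,1]$. For $s'<s$,
  passing through the points $s,qs,q^2s,\dots$ gives
  \begin{displaymath}
    \bigl(\bE|\chi(s'\xi)-\chi(s\xi)|^2\bigr)^{1/2}
    \le\sum_{k\ge0}(q^ks)^{\alpha/2}.
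  \end{displaymath}
  So $\omega_\chi$ exists and
  $\bE|\chi(s\xi)-\omega_\chi|^2=O(s^\alpha)$. By
  Remark~\ref{rem:null}, $|\omega_\chi|=1$. By
  Lemma~\ref{lemma:cauchy}, $\bE\omega_\chi$ equals $0$ if
  $\bE\chi(\xi)=0$ and equals $1$ otherwise, which proves (iii).

  Let $\bK_0$ be the measurable subsemigroup of those $x$ for which
  all limits $W_\chi(x):=\lim_n\chi(2^{-n}x)$ exist. For each $t>0$,
  the Borel--Cantelli lemma shows that $t^{1/\alpha}\xi\in\bK_0$ and
  $W(t^{1/\alpha}\xi)=\omega$ a.s. The map $x\mapsto(W(x),x+W(x)^*)$
  from $\bK_0$ to $\bL^2$ is additive, commutes with the involution,
  and sends $t^{1/\alpha}\xi$ to $(\omega,t^{1/\alpha}X)$. This gives
  all of (i) except independence.

  For $u_j=(\chi_j,s_j)$, the function
  $x\mapsto W_\chi(x)\prod_j\chi_j(s_jx)\overline{W_{\chi_j}(x)}$ is
  multiplicative on $\bK_0$. Hence Lemma~\ref{lemma:cauchy} applies to
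  $F(t):=\bE[\omega_\chi\prod_jX^t_{u_j}]$, and $F(t)\to\bE\omega_\chi$
  as $t\downarrow0$. Taking $\chi=1$ proves (ii). If
  $\bE\omega_\chi=0$, then $F$ is not an exponential and so vanishes.
  If $\bE\omega_\chi=1$, then $\omega_\chi=1$ a.s. In both cases
  $F(1)=\bE\omega_\chi\,\bE\prod_jX_{u_j}$. Products and conjugates of
  the $\omega_\chi$ are again of this form, so integration against
  test functions shows that $\omega$ and $X$ are independent.
\end{proof}

Let $\kappa_t$ be the law of $t^{1/\alpha}X$ in $\bL$, with
$\kappa_0:=\delta_\neutral$. By (ii) applied to $(\chi,1)\in T$, there
are constants $C_\chi$ such that
\begin{equation}
  \label{eq:moment}
  \tfrac12\bE|1-X^t_\chi(s)|^2\le\bE[1-\Re X^t_\chi(s)]
  \le C_\chi s^\alpha t.
\end{equation}
Choose the weights of $m$ so that $\sum_\chi b_\chi C_\chi<\infty$,
and put
\begin{displaymath}
  h(f):=\int_T(1-\Re f_u)\,m(du),\qquad f\in\bL.
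\end{displaymath}
The function $h$ is bounded and continuous, $h(\neutral)=0$, and
\begin{equation}
  \label{eq:h}
  h(f)\ge\tfrac12\|f-1\|^2,\qquad
  \sup_{t>0}t^{-1}\int h\,d\kappa_t<\infty.
\end{equation}
Together with the continuity of the scaling, this shows that
$(\kappa_t)_{t\ge0}$ is a weakly continuous convolution semigroup.

\begin{proposition}
  \label{prop:jump}
  The semigroup $(\kappa_t)$ has an $\alpha$-homogeneous jump measure
  $\Lambda$ with $\int h\,d\Lambda<\infty$. Moreover,
  \begin{equation}
    \label{eq:small-o}
    \lim_{t\downarrow0}t^{-1}\int g\,d\kappa_t=\int g\,d\Lambda
  \end{equation}
  for every bounded continuous $g$ on $\bL$ with $g(\neutral)=0$ and
  $g(f)=o(h(f))$ as $f\to\neutral$.
\end{proposition}
\begin{proof}
  The measures $\sigma_t:=t^{-1}h\kappa_t$ have bounded total masses.
  We first show that they are tight. For $\eta>0$ put
  \begin{displaymath}
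    A_\eta f_\chi(s):=\eta^{-1}\int_1^{1+\eta}f_\chi(as)\,da.
  \end{displaymath}
  Since $\bE|X^t_\chi(as)-X^t_\chi(s)|^2\le ts^\alpha\delta_\chi(a)$,
  Jensen's inequality and Lemma~\ref{lemma:continuity} give
  \begin{equation}
    \label{eq:smoothing}
    \lim_{\eta\downarrow0}\,\sup_{t>0}\,t^{-1}\int_\bL\int_0^\infty
    |f_\chi(s)-A_\eta f_\chi(s)|^2e^{-s}\,ds\,\kappa_t(df)=0.
  \end{equation}
  For fixed $\eta$, the functions $A_\eta f_\chi$, $f\in\bL$, are
  bounded by $1$ and equicontinuous on compact intervals, so they form
  a totally bounded subset of $L^2(e^{-s}ds)$. Let $d>0$. By
  \eqref{eq:smoothing} and the boundedness of $h$, there are $\eta_k$
  such that, for all $t$, the distance from $f_\chi$ to
  $A_{\eta_k}f_\chi$ exceeds $1/k$ on a set of $\sigma_t$-measure at
  most $2^{-k}d$. Outside the union of these sets $f_\chi$ ranges over
  a totally bounded set. Thus each coordinate is tight. Since $\bL$ is
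  closed in a countable product of copies of $L^2(e^{-s}ds)$, the
  family $(\sigma_t)$ is tight.

  For $P$ as in \eqref{eq:monomial}, $\int P\,d\sigma_t$ is the
  integral of
  \begin{displaymath}
    t^{-1}\,\bE\Bigl[(1-\Re X^t_u)\prod_{j=1}^kX^t_{u_j}\Bigr]
  \end{displaymath}
  with respect to $m(du)\prod_jw_j(u_j)\,du_j$. By
  Lemma~\ref{lemma:splitting}(ii) this expression has the form
  \eqref{eq:combination}, and by \eqref{eq:moment} it is bounded by
  $C_\chi s^\alpha$, where $u=(\chi,s)$. So $\int P\,d\sigma_t$
  converges as $t\downarrow0$. It follows that $\sigma_t$ converges
  weakly to a finite measure $\sigma$.

  Define $\Lambda:=h^{-1}\sigma$ on $\bL\setminus\{\neutral\}$. For $g$
  as in the statement, the function $g/h$, extended by $0$ at
  $\neutral$, is continuous and is bounded by \eqref{eq:h}. This gives
  \eqref{eq:small-o}. Homogeneity follows from
  $\int g(af)\,\kappa_t(df)=\int g\,d\kappa_{a^\alpha t}$ for
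  $g\in C_\neutral(\bL)$.
\end{proof}

\begin{definition}
  A random element of $\bL$ is \emph{Gaussian} if it has the law of
  $(z_ue^{\imath G_u})_{u\in T}$, where $z$ is a deterministic function
  and $G$ is a centred Gaussian random element of the real space
  $L^2(m)$ for some choice of the weights.
\end{definition}

Deterministic elements are Gaussian. If the involution on $\bK$ is the
identity, they are the only Gaussian elements.

\begin{theorem}
  \label{thr:main}
  Let $\bKH$ be countable, and let $\xi$ be any strictly
  $\alpha$-stable random element of $\bK$. Then
  \begin{equation}
    \label{eq:main}
    \xi\eqd\omega+\zeta+\lim_{r\to\infty}
    \Bigl(c_r+\sum_{\Gamma_i\le r}\Gamma_i^{-1/\alpha}\eps_i\Bigr),
  \end{equation}
  where the limit exists almost surely in $\bL$, the objects $\omega$,
  $\zeta$, $(\Gamma_i)$ and $(\eps_i)$ are independent, and
  \begin{itemize}
  \item[(i)] $\omega$ has an idempotent law and is fixed by the
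    scaling;
  \item[(ii)] $\zeta$ is Gaussian;
  \item[(iii)] the $\eps_i$ are i.i.d.\ random elements of $\bL$;
  \item[(iv)] the $c_r\in\bL$ are deterministic and have modulus one
    at all non-null characters.
  \end{itemize}
  If $\xi$ is symmetric, then the $\eps_i$ can be chosen symmetric and
  the $c_r$ can be omitted.
\end{theorem}
\begin{proof}
  By Remark~\ref{rem:null} and Lemma~\ref{lemma:splitting} it suffices
  to represent $X$. If $\Lambda\ne0$, Theorem~\ref{thr:polar} gives
  $\Lambda=\cP\pi$, and we let the $\eps_i$ have law $\pi$. If $\xi$ is
  symmetric, then so is $\Lambda$, and we take $\pi$ symmetric. If
  $\Lambda=0$, we take $\eps_i=\neutral$. Put
  \begin{displaymath}
    S_r:=\sum_{\Gamma_i\le r}\Gamma_i^{-1/\alpha}\eps_i,
  \end{displaymath}
  and let $\Lambda_r$ be the intensity on $\bL\setminus\{\neutral\}$ of
  the terms of this sum. The finite measures $\Lambda_r$ increase to
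  $\Lambda$, and $S_r$ has law $e^{-\Lambda_r(\bL)}\Exp(\Lambda_r)$.
  Since $\int h\,d\Lambda<\infty$, for almost all $u$ we have
  \begin{equation}
    \label{eq:square}
    \tfrac12\int|1-f_u|^2\,\Lambda(df)
    \le\int(1-\Re f_u)\,\Lambda(df)<\infty.
  \end{equation}

  \textsl{The centring.} The following construction plays the part of
  the L\'evy function of \cite[Sec.~4.3]{BCR}. Let $V$ be the real
  vector space with basis $[\chi]$, $\chi\in\bKH$. Let $V_0$ be the
  span of all vectors $[\chi\chi']-[\chi]-[\chi']$ and
  $[\chi]+[\bar\chi]$, and let $Q$ be a linear projection of $V$ with
  kernel $V_0$. Define linear functionals on $V$ by
  $\beta_{r,s}([\chi]):=\int\Im f_\chi(s)\,\Lambda_r(df)$. For almost
  all $s$ they vanish at $[\chi]+[\bar\chi]$, and
  \begin{displaymath}
    \beta_{r,s}([\chi\chi']-[\chi]-[\chi'])
    =\int\Im\bigl[(1-f_\chi(s))(1-f_{\chi'}(s))\bigr]\,\Lambda_r(df).
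  \end{displaymath}
  By \eqref{eq:square}, the right-hand side converges as $r\to\infty$.
  So $\beta_{r,s}$ converges at each point of $V_0$. Put
  \begin{displaymath}
    (c_r)_\chi(s):=\exp\{-\imath\beta_{r,s}(Q[\chi])\}.
  \end{displaymath}
  Since $Q$ vanishes on $V_0$, we have $c_r\in\bL$, and clearly
  $c_r+c_r^*=\neutral$. In the symmetric case $c_r=\neutral$. For
  almost all $u=(\chi,s)$,
  \begin{equation}
    \label{eq:mean}
    \bE(c_r+S_r)_u=\exp\Bigl\{-\int(1-\Re f_u)\,\Lambda_r(df)
    +\imath\beta_{r,s}([\chi]-Q[\chi])\Bigr\}
  \end{equation}
  has a nonzero limit, because $[\chi]-Q[\chi]\in V_0$.

  \textsl{Convergence of the series.} For almost all $u$, the process
  $(S_r)_u/\bE(S_r)_u$, $r\ge0$, is a right-continuous martingale. It
  is bounded by \eqref{eq:square} and so converges a.s. Multiplying by
  \eqref{eq:mean}, we see that $(c_r+S_r)_u$ converges a.s. By
  Fubini's theorem, $c_r+S_r$ converges a.s.\ in $\bL$ to a random
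  element $S$.

  \textsl{The remainder.} By Lemma~\ref{lemma:factor},
  \begin{displaymath}
    \rho_n:=e^{\Lambda_n(\bL)}\kappa_1*\Exp(-\Lambda_n),\qquad n\ge0,
  \end{displaymath}
  is a probability measure. Let $N_n$ be the point process of the
  pairs $(\Gamma_i,\eps_i)$ with $n-1<\Gamma_i\le n$, and let
  $\Delta_n$ be the sum of the corresponding terms. Then $\rho_{n-1}$
  is the convolution of $\rho_n$ with the law of $\Delta_n$. For each
  $n$, take $Y_n$ with law $\rho_n$ independent of $N_1,\dots,N_n$,
  and define $Y_{k-1}:=Y_k+\Delta_k$ for $k=n,\dots,1$. The resulting
  laws of $(Y_0,\dots,Y_n,N_1,\dots,N_n)$ are consistent. By
  Kolmogorov's extension theorem, all these objects can be defined on
  one probability space. There $Y_0=Y_n+S_n$ has law $\kappa_1$, and
  $(Y_k)_{k\ge n}$ is independent of $(N_1,\dots,N_n)$.

  For almost all $u$ we have $\bE(Y_n)_u\,\bE(S_n)_u=\bE X_u\ne0$, and
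  the sequence $(Y_n)_u/\bE(Y_n)_u$ is a reverse martingale, which
  converges a.s. Also,
  \begin{displaymath}
    \bE(Y_n+c_n^*)_u=\bE X_u\big/\bE(c_n+S_n)_u
  \end{displaymath}
  has a nonzero limit. Hence $Y_n+c_n^*$ converges a.s.\ in $\bL$ to a
  random element $\zeta$, which is independent of $(N_n)_{n\ge1}$ and
  satisfies $\bE\zeta_u\ne0$ for almost all $u$. Letting $n\to\infty$
  in $Y_0=(Y_n+c_n^*)+(c_n+S_n)$ gives $X\eqd\zeta+S$.

  \textsl{The remainder is Gaussian.} For $k\ge2$ and almost all
  $\uu\in T^k$, put
  \begin{equation}
    \label{eq:D}
    D(\uu):=\lim_{t\downarrow0}t^{-1}\,\bE\prod_{j=1}^k(X^t_{u_j}-1)
    -\int\prod_{j=1}^k(f_{u_j}-1)\,\Lambda(df).
  \end{equation}
  The expression under the limit has the form \eqref{eq:combination}.
  By \eqref{eq:moment} and the Cauchy--Schwarz inequality it is
  locally bounded in $\uu$, uniformly in $t$, so the limit commutes
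  with integration against test functions. The integral is finite by
  \eqref{eq:square}. We have
  \begin{displaymath}
    \bE\prod_j(Y_n)_{u_j}=\exp\Bigl\{-\phi(\uu)
    -\int\Bigl(\prod_jf_{u_j}-1\Bigr)\Lambda_n(df)\Bigr\},
  \end{displaymath}
  where $-\phi(\uu)=\lim_{t\downarrow0}t^{-1}\bE[\prod_jX^t_{u_j}-1]$.
  Expand both products by the identity
  $\prod_jz_j-1=\sum_{J\ne\emptyset}\prod_{j\in J}(z_j-1)$. Division by
  $\prod_j\bE(Y_n)_{u_j}$ removes the terms with $|J|=1$, and the ratio
  is unchanged if $Y_n$ is replaced by $Y_n+c_n^*$. Letting
  $n\to\infty$, we obtain
  \begin{equation}
    \label{eq:ratio}
    \bE\prod_{j=1}^k\zeta_{u_j}=\Bigl(\prod_{j=1}^k\bE\zeta_{u_j}\Bigr)
    \exp\Bigl\{\sum_{|J|\ge2}D\bigl((u_j)_{j\in J}\bigr)\Bigr\}
  \end{equation}
  for almost all $\uu$.

  If $k\ge3$, then $\prod_j\int(f_u-1)w_j(u)\,du=O(\|f-1\|^3)=o(h(f))$
  for any test functions $w_j$. By \eqref{eq:small-o}, $D=0$ almost
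  everywhere on $T^k$. For $k=2$ write
  \begin{multline*}
    (f_u-1)(f_v-1)=-\Im f_u\Im f_v\\
    +(\Re f_u-1)(f_v-1)+\imath(\Re f_v-1)\Im f_u.
  \end{multline*}
  After integration against test functions, the last two terms are
  $O(h(f)\|f-1\|)$. By \eqref{eq:small-o} they do not contribute to
  \eqref{eq:D}. Thus $D(u,v)=-R(u,v)$ almost everywhere, where
  \begin{equation}
    \label{eq:R}
    R(u,v):=\lim_{t\downarrow0}t^{-1}\,\bE[\Im X^t_u\Im X^t_v]
    -\int\Im f_u\Im f_v\,\Lambda(df).
  \end{equation}

  The kernel $R$ is real and symmetric. By \eqref{eq:moment} and
  dominated convergence, its quadratic form at a real $w\in L^2(m)$ is
  \begin{displaymath}
    \lim_{t\downarrow0}t^{-1}\int\langle\Im f,w\rangle^2\,\kappa_t(df)
    -\int\langle\Im f,w\rangle^2\,\Lambda(df).
  \end{displaymath}
  This is nonnegative by \eqref{eq:fatou}. Its sum over an orthonormal
  basis is finite by Fatou's lemma and \eqref{eq:h}, because
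  $\|\Im f\|^2\le2h(f)$. So $R$ is the kernel of a nonnegative trace
  class operator. Let $G$ be a centred Gaussian element of the real
  space $L^2(m)$ with this covariance, defined by its
  Karhunen--Lo\`eve series, and put
  $z_u:=\bE\zeta_u\exp\{\frac12\bE G_u^2\}$. Then \eqref{eq:ratio}
  says that
  \begin{displaymath}
    \bE\prod_{j=1}^k\zeta_{u_j}
    =\bE\prod_{j=1}^kz_{u_j}e^{\imath G_{u_j}}
  \end{displaymath}
  for all $k$ and almost all $\uu\in T^k$. Replacing $\chi$ by
  $\bar\chi$ conjugates $\zeta_u$ and $z_u$ and, by \eqref{eq:R},
  changes the sign of $G_u$. So the moments that involve conjugates
  agree as well. On each set $\{u:|z_u|\le N\}$ both random functions
  are bounded, and these moments determine their laws. Hence
  $\zeta\eqd ze^{\imath G}$.
\end{proof}

It remains to decide when the summands can be taken in $\bK$. The
second part of the next result adapts to semigroups the idea behind
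Rosi\'nski's transfer of regularity \cite[Sec.~3]{Ros}.

\begin{theorem}
  \label{thr:support}
  Let $\bKH$ be countable, and suppose that the Laplace transform of
  $\xi$ has no zeros.
  \begin{itemize}
  \item[(i)] The random element $\xi$ admits a L\'evy measure $\nu$ if
    and only if $\Lambda=\iota_\#\nu$. In this case \eqref{eq:main}
    holds with $\omega=\neutral$ and with the $\eps_i$ in $\bK$.
  \item[(ii)] If $\bK$ is a Borel space, then $\Lambda$-almost every
    $f$ lies in the closure of $\bK$ and satisfies $f+x\in\bK$ for
    some $x\in\bK$. So if $\bK$ contains every $f$ with these two
    properties, then $\xi$ admits a L\'evy measure.
  \end{itemize}
\end{theorem}
\begin{proof}
  There are no null characters, $X=\xi$, and
  $\kappa_t=\iota_\#\mu_t$.

  (i) For $\bchi\in\bKH^n$, a nonnegative $g\in C_\neutral(\bD^n)$ and
  a compact interval $I\subset\bR_{++}$, define a bounded continuous
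  function on $\bL$ by
  \begin{displaymath}
    \tilde g(f):=\int_Ig(f_{\chi_1}(s),\dots,f_{\chi_n}(s))\,ds.
  \end{displaymath}
  We claim that
  \begin{equation}
    \label{eq:identify}
    \int\tilde g\,d\Lambda=L_\bchi(g)\int_Is^\alpha\,ds.
  \end{equation}
  By \eqref{eq:L}, the right-hand side is the limit of
  $t^{-1}\int\tilde g\,d\kappa_t$. In view of \eqref{eq:fatou} and the
  definition of $\Lambda$, it suffices to show that small
  neighbourhoods of $\neutral$ contribute uniformly little to
  $t^{-1}\int\tilde g\,d\kappa_t$. Choose $d>0$ such that $g(z)=0$
  when $\max_j|z_j-1|\le2d$. Given $\eta$, every $f$ close enough to
  $\neutral$ satisfies $|A_\eta f_{\chi_j}-1|\le d$ on $I$ for all
  $j$. For such $f$,
  \begin{displaymath}
    \tilde g(f)\le d^{-2}(\sup g)\sum_{j=1}^n
    \int_I|f_{\chi_j}(s)-A_\eta f_{\chi_j}(s)|^2\,ds.
  \end{displaymath}
  Now \eqref{eq:smoothing} proves \eqref{eq:identify}. We also note
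  that every $\sigma$-finite homogeneous measure $\nu$ on $\bK$
  satisfies
  \begin{equation}
    \label{eq:identify-nu}
    \int\tilde g\,d(\iota_\#\nu)
    =\int g\circ\bchi\,d\nu\;\int_Is^\alpha\,ds.
  \end{equation}

  If $\Lambda=\iota_\#\nu$, then $\nu$ is $\sigma$-finite, does not
  charge $\neutral$, and is homogeneous by
  Lemma~\ref{lemma:embedding}. Comparison of \eqref{eq:identify} and
  \eqref{eq:identify-nu} shows that $\nu$ is a L\'evy measure of
  $\xi$.

  Conversely, let $\xi$ admit a L\'evy measure $\nu$. It is
  homogeneous by Theorem~\ref{thr:levy}. Every finite $\lambda\le\nu$
  satisfies \eqref{eq:subordinate}, and hence
  $\iota_\#\lambda\le\Lambda$ by Lemma~\ref{lemma:factor} applied in
  $\bL$. So $\iota_\#\nu\le\Lambda$. By \eqref{eq:identify} and
  \eqref{eq:identify-nu}, these two measures give the same finite
  integral to each $\tilde g$. Countably many of the sets
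  $\{\tilde g>0\}$ cover $\bL\setminus\{\neutral\}$, so the measures
  are equal. The $\eps_i$ of Theorem~\ref{thr:levy} can then be used in
  the proof of Theorem~\ref{thr:main}.

  (ii) As a limit of the measures $t^{-1}\kappa_t$, the measure
  $\Lambda$ is carried by the closure of $\bK$. In the notation of the
  previous proof,
  \begin{displaymath}
    e^{\Lambda_n(\bL)}\kappa_1=\rho_n*\Exp(\Lambda_n)
    \ge\rho_n+\rho_n*\Lambda_n.
  \end{displaymath}
  So the Borel set $\bK$ carries both $\rho_n$ and $\rho_n*\Lambda_n$.
  By Fubini's theorem, for $\Lambda_n$-almost every $f$ we have
  $x\in\bK$ and $f+x\in\bK$ for $\rho_n$-almost every $x$. Finally,
  let $n\to\infty$.
\end{proof}

\begin{corollary}
  \label{cor:group}
  Let the cone $\bK$ be a Borel space and a group. Then every strictly
  $\alpha$-stable $\xi$ satisfies \eqref{eq:main} with $\omega$ and the
  $\eps_i$ in $\bK$. If $\xi$ is symmetric, then
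  \begin{displaymath}
    \xi\eqd\omega+\zeta+\sum_{i\in\bN}\Gamma_i^{-1/\alpha}\eps_i,
  \end{displaymath}
  and each of the three terms lies in $\bK$ almost surely.
\end{corollary}
\begin{proof}
  All characters have modulus one, and $x^*$ is the inverse of $x$. In
  particular, if $f\in\bL$, $x\in\bK$ and $f+x\in\bK$, then $f\in\bK$.
  Let $\omega'$ be a copy of $\omega$ independent of $\xi$. By
  Lemma~\ref{lemma:splitting}, $\omega'+\xi\eqd\xi$. Hence $\omega$ and
  $X=\xi+\omega^*$ lie in $\bK$ a.s. The Laplace transform of $X$ has
  no zeros by Lemmas~\ref{lemma:splitting}(ii) and
  \ref{lemma:cauchy}. Theorem~\ref{thr:support} applied to $X$ now
  allows us to take the $\eps_i$ in $\bK$.

  Let $\xi$ be symmetric. The sum $S$ of the series has modulus one,
  and $(\zeta,S^*)\eqd(\zeta,S)$. So both $\zeta+S$ and $\zeta+S^*$
  lie in $\bK$ a.s., and so does their sum $\zeta+\zeta$. Next,
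  $|z_u|=|\zeta_u|=1$ and $\bE\zeta_u=\bE X_u/\bE S_u>0$, so that
  $z=1$. By \eqref{eq:R}, scaling both arguments of $R$ by $a$
  multiplies it by $a^\alpha$. Therefore
  $\zeta+\zeta\eqd e^{2\imath G}\eqd4^{1/\alpha}\zeta$. It follows
  that $\zeta$, and then $S$, lies in $\bK$ a.s.
\end{proof}

\section{Examples}
\label{sec:examples}

\begin{example}
  The enlargement of the cone cannot be avoided. Let
  $\bK=(0,\infty)^2\cup\{(0,0)\}$ with the usual operations, the
  identity as involution, and the characters $e^{-\langle q,x\rangle}$,
  $q\in\bQ_+^2$. Let $\xi$ have i.i.d.\ positive $\alpha$-stable
  coordinates, where $\alpha<1$. Its classical L\'evy measure is
  carried by the coordinate axes. Since that measure is unique, $\xi$
  is not the sum of a LePage series with terms in $\bK$. In
  Theorem~\ref{thr:main} the $\eps_i$ can be taken to be the functions
  $(q,s)\mapsto e^{-csq_j}$, where $c$ is a constant and $j$ is uniform
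  on $\{1,2\}$. These are the missing points of the axes.
\end{example}

\begin{example}
  All terms of \eqref{eq:main} can occur together. Let $\bT$ be the
  circle group, let $\alpha\in(1,2)$, and equip the group
  $\bK=\bT\times\bR^2$ with the scaling
  $a(z,x,y):=(z,a^{\alpha/2}x,ay)$. Let $\xi$ have independent
  coordinates that are uniform, standard normal, and totally skewed
  $\alpha$-stable with mean zero, respectively. Then $\xi$ is strictly
  $\alpha$-stable. Its coordinates give $\omega$, $\zeta$, and a series
  that diverges unless it is centred. The Laplace transform of $\xi$
  has zeros, a case excluded by \eqref{eq:liminf}.
\end{example}

\begin{example}
  Let $\bK=\bR^E$ for an uncountable set $E$, with pointwise
  operations and the product $\sigma$-algebra. No countable family of
  characters separates points. Theorem~\ref{thr:levy} nevertheless
  applies directly to each strictly stable process whose L\'evy measure
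  in the sense of \cite[Sec.~2]{Ros} is nonzero and $\sigma$-finite.

  Without such a hypothesis there may be no LePage series, although
  $\bK$ is a group. Let $\xi(p)$, $p\in E$, be i.i.d.\ nondegenerate
  symmetric $\alpha$-stable variables with $\alpha<2$. If $\xi$ had the
  finite-dimensional distributions of \eqref{eq:lepage}, the events
  $\{\eps_1(p)\ne0\}$ would have positive probabilities. By the
  independence of the coordinates their pairwise intersections would be
  null, which is impossible for uncountably many events. Thus
  Corollary~\ref{cor:group} does not extend to arbitrary measurable
  groups with separating characters.
\end{example}

\begin{example}
  Let $\bK$ be the group of continuous, or of c\`adl\`ag, functions
  from $\bR_{++}$ to $\bR$ or to $\bT$, with the scaling
  $(ax)(p):=x(ap)$. Evaluations at rational points yield a countable
  separating family of characters. Strictly $1$-stable elements are the
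  time-stable processes, studied for real values in \cite{KM}. The
  scaling has fixed and periodic points, so there is no transversal in
  the sense of \cite{EM}, and \eqref{eq:liminf} fails for some constant
  functions. By Corollary~\ref{cor:group}, every symmetric time-stable
  process with paths in $\bK$ satisfies
  \begin{displaymath}
    \xi\eqd\omega+\zeta+\sum_{i\in\bN}\eps_i(\Gamma_i^{-1}\,\cdot\,),
  \end{displaymath}
  where the series converges a.s.\ in $\bL$, the processes $\zeta$ and
  $\eps_i$ have paths in $\bK$, and $\omega$ is a random constant that
  vanishes in the real-valued case. The LePage representations in
  \cite{EM,KM} assume that the L\'evy measure is carried by the
  c\`adl\`ag functions. For real values, that assumption can also be
  verified by the results of \cite{Ros}.
\end{example}

\end{document}
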